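\documentclass[reprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Double descent at polynomial size: Neural quantum states can generalize far below the Hilbert space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural quantum states (NQS) are useful when they are much smaller than the Hilbert space they describe. Simulations of short Ising chains found that NQS trained on exact amplitudes undergo double descent, but recover from overfitting only once their parameters outnumber the amplitudes. We prove that this is not a general limitation. For a random-feature NQS with a trained readout, we derive the large-system infidelity in closed form as a function of network size. Throughout the paramagnetic phase of the transverse-field Ising chain, the first descent, the peak and the second descent all occur at a size polynomial in the number of spins. The infidelity tends to one at the interpolation threshold and can be driven to zero beyond it, although the training set carries exponentially little Born weight. At the critical point, in every dimension, we obtain the corresponding law at polynomial size for the fidelity per site. For arbitrary weak Ising interactions, a network with no knowledge of the lattice needs only quasi-polynomial size. We also find a sharp, delayed threshold for training on the largest amplitudes. It exceeds the Hilbert space dimension when a fixed fraction of all configurations is used.
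\end{abstract}

\maketitle

\section{Introduction}

A neural quantum state (NQS) stores the $2^N$ amplitudes of an $N$-spin wavefunction in the weights of a network \cite{carleo}. Since only a small number of configurations can be visited during training, the quality of the state rests on what the network predicts for all the others. In machine learning, such predictions often deteriorate as a model grows toward the size at which it first fits its data exactly, and improve again past that size. This is double descent \cite{belkin}.

Moss \emph{et al.}\ observed double descent in NQS trained on exact amplitudes of the transverse-field Ising model (TFIM) with $N=12$ and $16$ \cite{moss}. The second descent set in only at parameter counts far above $2^N$. They concluded that, in their setting, networks of practical size are underparameterized, and they saw no mechanism that would lower the threshold for larger systems or richer interactions. They also found that the best underparameterized size tracks the number of distinct samples.

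Subsequent work has treated stochastic reconfiguration in overparameterized NQS as a regression problem \cite{hur} and derived power laws in training time for lazy networks \cite{lotric}. Representability has been related to conditional correlations \cite{yang} and to Walsh spectra \cite{paul}. Double descent has also been analyzed for quantum kernels and circuits \cite{kamisoyama,kempkes}, and its mean-squared error is well understood in classical random-feature models \cite{mei,bhx,jacot,maloney,bach}. A mean-squared error does not, however, control a wavefunction. The network output is exponentiated and then normalized, so one badly predicted configuration out of $2^N$ can ruin the state. We know of no earlier proof that the fidelity to an interacting ground state undergoes double descent below the Hilbert space dimension.

In this work we give such a proof and compute the curve. We use the supervised task of Ref.~\cite{moss} and a solvable network in which only the readout is trained. The threshold is set by the number of samples, and the number of samples needed is set by the locality of the log-amplitude. This gives polynomial size for the paramagnetic chain, and for the fidelity per site at the critical point in any dimension. All results are analytical, with proofs in the appendices.

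Several ingredients are borrowed. The linear random layer is that of Refs.~\cite{maloney,bach}, and the representation of its output as a Gaussian mixture is due to Jacot \emph{et al.}\ \cite{jacot}. Rapidly varying features are known to make interpolation harmless \cite{li,haas}. What we add is control of the trained network on the whole Hilbert space, together with the properties of the ground state that this requires.

\section{Setup}

We consider ground states with positive amplitudes $\Omega(\sigma)$, $\sigma\in\{\pm1\}^N$, and write $f=\ln\Omega$ and $p=\Omega^2$. The main example is the ferromagnetic TFIM on a $d$-dimensional torus of $N=L^d$ sites,
\begin{equation}
\hat H=-\sum_{\langle ij\rangle}\hat\sigma^z_i\hat\sigma^z_j-h\sum_i\hat\sigma^x_i ,
\label{eq:H}
\end{equation}
whose critical field is $h_c$. For the chain, $h_c=1$. A network output $f_\theta=\ln\psi_\theta$ has fidelity
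\begin{equation}
\cF=\frac{\big(\sum_\sigma\Omega\,\psi_\theta\big)^2}{\mathcal N^2},
\qquad \mathcal N^2=\sum_\sigma\psi_\theta^2 ,
\end{equation}
and infidelity $\mathcal I=1-\cF$.

The training set $\cD$ contains $n$ configurations $\sigma^{(\nu)}$ with exact labels $y_\nu=f(\sigma^{(\nu)})$. We treat the three kinds of data used in Ref.~\cite{moss}. In the first two, the configurations are drawn independently from a distribution $q$, which is either uniform or the Born distribution $p$. The third kind, the $n$ largest amplitudes, is treated in Sec.~\ref{sec:top}.

The first layer of the network is frozen and has two groups of units.
\begin{itemize}
\item The $D$ \emph{probe} units are monomials $\sigma_A=\prod_{i\in A}\sigma_i$, including the constant. They span a space $V$. We whiten them on the training inputs, which gives a basis $e(\sigma)\in\mathbb R^D$ of $V$ with $\sum_\nu e(\sigma^{(\nu)})e(\sigma^{(\nu)})^T=1$.
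\item The $M$ \emph{dense} units are random Fourier features \cite{rahimi}, $u_m=\sqrt{2/M}\cos(w_m\cdot\sigma+b_m)$, with all weights and biases independent and uniform in $[0,2\pi)$.
\end{itemize}
The second layer is a frozen $W\times(D+M)$ matrix $Z$ of independent standard Gaussians. With a gain $\kappa$ on the probes, the output is
\begin{equation}
f_\theta(\sigma)=\theta^TZ\phi(\sigma),\qquad
\phi=(\sqrt\kappa\,e,\;u).
\label{eq:net}
\end{equation}
We vary the width $W$, which is the number of trained parameters.

The readout is the least-squares solution of minimum norm, $\theta=G^+y$, where $G_{\nu j}=(Z\phi(\sigma^{(\nu)}))_j$. It is the limit of gradient descent from $\theta=0$ on the squared error of the log-amplitudes. For $W\ge n$, gradient flow on the squared Hellinger-type loss of Ref.~\cite{moss} reaches the same $\theta$ (Appendix~\ref{app:loss}).

We use two families of probes. For \emph{local probes of range $R$}, number the sites and let $J_i$ be the set of earlier sites within sup-distance $R$ of $i$. The probes are $1$ and all $\sigma_i\sigma_A$ with $A\subseteq J_i$. On a ring we number the sites in the order $1,N,2,N-1,\dots$ and enlarge $J_i$ to the $2R$ preceding sites. The \emph{geometry-free probes of degree $k$} are all $\sigma_A$ with $|A|\le k$.

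Let $\mu$ be the largest value of $v(\sigma)^2$ over all $\sigma$ and all $v\in V$ with $\langle v^2\rangle_q=1$. Then $\mu\ge D$, with equality for uniform $q$. Except in Sec.~\ref{sec:top}, we take
\begin{equation}
(\mu N)^6\le n\le e^{o(N)},\qquad M=n^5,\qquad \kappa\le n .
\label{eq:scaling}
\end{equation}
The total number of weights, frozen ones included, is then $O(n^5(W+N))$. Limits are taken as $N\to\infty$, in probability over the data and the frozen weights. The constant $c_0>0$, defined in Appendix~\ref{app:general}, does not depend on $N$.

\section{Results}

The dependence on the ratio $\alpha=W/n$ enters through one function,
\begin{equation}
g(\alpha)=
\begin{cases}
\dfrac1{\alpha(1-\alpha)},&0<\alpha<1,\\[2ex]
\dfrac1{\alpha-1},&1<\alpha\le\infty .
\end{cases}
\end{equation}

\subsection{Double descent at polynomial size}

\begin{theorem}\label{thm:para}
Fix $h>h_c$ and use local probes of range $R=\lceil C\ln N\rceil$, with $C=C(d,h)$ large enough. Let $q$ be uniform or, for $d=1$, the Born distribution. Then $\mu\le\exp[O(\ln^dN)]$, so for the chain $n$ can be polynomial in $N$. Suppose that $\langle f^2\rangle_q/\kappa\to t\in[0,\infty)$.

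(i) With probability tending to one, the training error is zero if and only if $W\ge n$.

(ii) If $W/n\to\alpha\in(0,\infty]$ and $\alpha\ne1$, then
\begin{equation}
\mathcal I\to1-e^{-t\,g(\alpha)},\qquad \mathcal N\to e^{t\,g(\alpha)} .
\label{eq:curve}
\end{equation}

(iii) If $W=n$, then $\cF\le e^{-c_0N+o(N)}$.
\end{theorem}

Since $\langle f^2\rangle_q$ is of order $N^2$, every $t\ge0$ is realized by some gain. For $t>0$, Eq.~\eqref{eq:curve} is a complete double descent curve. The infidelity falls from $1$ to a minimum of $1-e^{-4t}$ at $W=n/2$, returns to $1$ at $W=n$, and then decreases to zero. Every $\alpha>5/4$ outperforms every $\alpha<1$. For $t=0$, the infidelity already vanishes at $W=2n$, yet it still tends to one at $W=n$.

The training set has exponentially small Born weight, so this accuracy comes entirely from unseen configurations. As in Ref.~\cite{moss}, the first minimum is proportional to the number of distinct samples. The test loss used there also has a closed form,
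\begin{equation}
\frac12\sum_{\sigma\notin\cD}(\psi_\theta-\Omega)^2\to
\frac{e^{2tg(\alpha)}-2e^{tg(\alpha)/2}+1}{2}.
\label{eq:test}
\end{equation}

The proof identifies how the network overfits. On unseen configurations the output is, up to a uniformly small error,
\begin{equation}
f_\theta(\sigma)=f(\sigma)+\|\theta\|\,\xi(\sigma),
\label{eq:noise}
\end{equation}
where $\xi$ is an almost white Gaussian field of unit variance. The ground state is therefore learned on both sides of the threshold, but it is multiplied by log-normal noise. Near $W=n$ the fit requires a large readout, which amplifies that noise and inflates the normalization.

\subsection{The critical point}

The main simulations of Ref.~\cite{moss} are at $h=h_c$. There the influence of distant spins on an amplitude ratio still vanishes uniformly, but we no longer have an exponential rate. This suffices for the intensive error $-N^{-1}\ln\cF$, the logarithm of the inverse fidelity per site.

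\begin{theorem}\label{thm:crit}
Fix any $d\ge1$ and $h\ge h_c$. Use $n=N^{13}$ uniform samples and local probes whose range is the largest $R$ with $(2R+1)^d\le\frac17\log_2N$. Suppose that $\langle f^2\rangle_q/(\kappa N)\to t\in[0,\infty)$. If $W/n\to\alpha\in(0,\infty]$, $\alpha\neq1$ and $t\,g(\alpha)<c_0$, then
\begin{equation}
-N^{-1}\ln\cF\to t\,g(\alpha).
\end{equation}
If instead $t\,g(\alpha)\ge c_0$, or if $W=n$, then $-N^{-1}\ln\cF\ge c_0-o(1)$.
\end{theorem}

For $0<t<c_0/4$, the fidelity per site thus shows both descents and the peak between them. The network size is polynomial, with an exponent that does not depend on the dimension.

\subsection{Dependence on architecture and interactions}

Local probes encode the lattice but no symmetry of the model. For weak interactions the lattice is not needed either. Consider
\begin{equation}
\hat H=-\sum_{A\ne\emptyset}\mathcal J_A\prod_{i\in A}\hat\sigma^z_i-h\sum_i\hat\sigma^x_i ,
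\label{eq:Hgen}
\end{equation}
with couplings invariant under some transitive group of site permutations. They may be frustrated, long-ranged or many-body.

\begin{theorem}\label{thm:free}
Suppose that $\sum_A|\mathcal J_A|\,b^{|A|}\le j_0hN$ for constants $b>1$ and $j_0<2\ln2-1$. Use uniform samples and geometry-free probes of degree $k=\lceil2\log_bN\rceil$. Then $\mu=\exp[O(\ln^2N)]$. If $\langle f^2\rangle_q/\kappa\to t\in[0,\infty)$, statements (i)--(iii) of Theorem~\ref{thm:para} hold.
\end{theorem}

This architecture is statistically invariant under all permutations of the spins, and its second descent occurs at quasi-polynomial size. For the TFIM chain the condition holds when $h>2.59$, which includes the case $h=5$ of Ref.~\cite{moss}.

\subsection{Dependence on the training data}
\label{sec:top}

We finally let $\cD$ consist of the $n$ largest amplitudes. When these carry nearly all of the Born weight, the network only has to memorize them and stay small elsewhere. We isolate this task by removing the probes and adding a fixed negative bias, $f_\theta=-N^2+\theta^TZu$, with $M=(nN)^5$.

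\begin{theorem}\label{thm:top}
Consider Eq.~\eqref{eq:H} with any $d$ and $h>0$. Suppose that $n/2^N$ is bounded away from $1$ and that $p(\cD)\to1-\varepsilon>0$. Let $W\ge n$ and $(W-n)/(nN)\to\zeta$. Then $\mathcal I\to\varepsilon$ if $\zeta>2\ln2$, while $\mathcal I\ge1-\varepsilon-o(1)$ and $\mathcal N\to\infty$ if $\zeta<2\ln2$.
\end{theorem}

Interpolation begins at $W=n$, but recovery is delayed until $W\simeq2\ln2\,Nn$. Before that point, the largest noise value among exponentially many unseen configurations dominates the norm, as in the random energy model \cite{derrida}.

For the top $75\%$ of configurations, the threshold is about $1.04\,N\,2^N$. The model therefore shares two features with Ref.~\cite{moss}: recovery beyond the Hilbert space dimension, and an overestimated norm before it. Here both follow from the choice of data. In the critical chain, the top $2^{0.7N}$ configurations already give $\varepsilon=0$, and the threshold is then exponentially smaller than $2^N$. This comparison counts trained parameters only, since the frozen layers in Theorem~\ref{thm:top} are very large.

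\section{Discussion and outlook}

We have shown that an NQS can be overparameterized, accurate and exponentially smaller than the Hilbert space at the same time. The mechanism is that $\ln\Omega$ is close to a space of local functions. The dimension of that space, and with it the number of samples and the interpolation threshold, grows far more slowly than $2^N$. The threshold found in Ref.~\cite{moss} therefore does not reflect an obstruction in the ground state itself, at least in the regimes and error measures covered here.

The results have clear limits. Our network has frozen features and a linear hidden layer. We prove nothing about the fully trained GELU networks of Ref.~\cite{moss}, and our theorems do not contradict their data. The exponents in Eq.~\eqref{eq:scaling} are not optimized, and they beat $2^N$ only for large $N$. Overparameterization helps within the family \eqref{eq:net}, but it is not necessary, since regression on the probes alone is also accurate.

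At criticality we obtain polynomial size only for the fidelity per site. The global fidelity there remains open, as does the ordered phase in the $z$ basis. It would also be useful to know whether Eq.~\eqref{eq:noise} describes the individual updates of variational Monte Carlo, which are themselves least-squares fits \cite{hur}.

\appendix

\section{Law of the trained network}
\label{app:law}

Fix the first layer and the training set. Let $k(\sigma,\sigma')=\phi(\sigma)\cdot\phi(\sigma')$, let $K$ be its $n\times n$ matrix on $\cD$, and let $\mathbf k(\sigma)$ have entries $k(\sigma,\sigma^{(\nu)})$. Write $\hat y=G\theta$ and $s=\|\theta\|$. The first identity below is Proposition 3.1 of Ref.~\cite{jacot} in our notation.

\begin{lemma}\label{lem:law}
If $K$ is invertible, then
\begin{align}
f_\theta(\sigma)&=\mathbf k(\sigma)^TK^{-1}\hat y+s\,\xi(\sigma),\label{eq:law}\\
s^2&=\hat y^TK^{-1}\hat y\,\big/\,\chi^2_{|W-n|+1}.\label{eq:s}
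\end{align}
Here $\chi^2_m$ is a chi-squared variable with $m$ degrees of freedom. The centered Gaussian field $\xi$ is independent of $G$ and has covariance $k(\sigma,\sigma')-\mathbf k(\sigma)^TK^{-1}\mathbf k(\sigma')$.
\end{lemma}

\begin{proof}
Let $\Phi$ have rows $\phi(\sigma^{(\nu)})^T$, so that $G=\Phi Z^T$, and let $B=\Phi^TK^{-1}\Phi$. Then $Z^T=\Phi^TK^{-1}G+(1-B)Z^T$, and the last term is independent of $G$. Given $G$, the vector $(1-B)Z^T\theta/s$ is Gaussian with covariance $1-B$. This proves Eq.~\eqref{eq:law}.

Next write $G=K^{1/2}\Gamma$, with $\Gamma$ a standard Gaussian matrix. Then $s^2=v^T(\Gamma\Gamma^T)^+v$ for $v=K^{-1/2}\hat y$. For an $m\times m$ standard Wishart matrix $S$ with $m'\ge m$ degrees of freedom and a fixed $v$, the ratio $\|v\|^2/(v^TS^{-1}v)$ has law $\chi^2_{m'-m+1}$ \cite{muirhead}. If $W\ge n$, then $\hat y=y$ and we use $(m,m')=(n,W)$.

If $W<n$, condition on the column space of $\Gamma$, which determines $v$ and contains it. On that space $\Gamma\Gamma^T$ is rotation invariant. Its eigenvalues are those of $\Gamma^T\Gamma$, which are independent of the column space. It is therefore Wishart with $(m,m')=(W,n)$.
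\end{proof}

\section{The double descent curve}
\label{app:general}

Let $\sigma^{\oplus i}$ be $\sigma$ with spin $i$ flipped. We assume that
\begin{equation}
|f(\sigma^{\oplus i})-f(\sigma)|\le\lambda
\label{eq:flip}
\end{equation}
for a constant $\lambda$. Each value of a spin then has probability at least $p_*=(1+e^{2\lambda})^{-1}$, conditioned on any other spins. Hence
\begin{equation}
p_*^N\le p(\sigma)\le e^{-cN},\qquad c=-\ln(1-p_*),
\label{eq:pmax}
\end{equation}
and $|f|$ is of order $N$ everywhere. We set $c_0=c/8$.

Let $\Pi$ be the orthogonal projection onto $V$ in $L^2(q)$. Define $f^\perp=f-\Pi f$, $\eta=\max|f^\perp|$ and $\rho^2=\langle(f^\perp)^2\rangle_q$. The symbols $O$ and $o$ below are meant in probability, uniformly over configurations.

\begin{proposition}\label{prop}
Assume Eqs.~\eqref{eq:scaling} and \eqref{eq:flip}. Let $\Lambda=1$ or $\Lambda=N$, and suppose that $\eta+\rho^2=o(\Lambda)$ and $\langle f^2\rangle_q/(\kappa\Lambda)\to t<\infty$. If $W/n\to\alpha\in(0,\infty]$ with $\alpha\ne1$, then
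\[
\min\{-\ln\cF,c_0N\}=\min\{\Lambda t g(\alpha),c_0N\}+o(\Lambda).
\]
If $W=n$, then $-\ln\cF\ge c_0N-o(N)$.
\end{proposition}

The hypotheses give $\kappa\to\infty$ and $N/\kappa=o(\Lambda)$. By Eq.~\eqref{eq:pmax}, the training configurations are distinct with probability tending to one. The proof has four steps.

\subsection{The first layer}

Let $a(\sigma)\in\mathbb R^D$ be an orthonormal basis of $V$ in $L^2(q)$, so that $\|a(\sigma)\|^2\le\mu$. Its empirical second-moment matrix $\Sigma$ satisfies $\E\|\Sigma-1\|_F^2\le\mu^2/n\to0$. Whitening is therefore possible, and
\begin{equation}
\|e(\sigma)\|^2=a(\sigma)^T\Sigma^{-1}a(\sigma)/n\le2\mu/n .
\label{eq:lev}
\end{equation}
Let $E$ have rows $e(\sigma^{(\nu)})^T$, and let $P=EE^T$, a projector of rank $D$. The least-squares fit within $V$ is
\begin{align*}
f_{\rm LS}(\sigma)&=e(\sigma)^TE^Ty\\
&=\Pi f(\sigma)+a(\sigma)^T\Sigma^{-1}\frac1n\sum_\nu(af^\perp)(\sigma^{(\nu)}).
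\end{align*}
The last average has mean zero and mean square at most $\mu\rho^2/n$. Thus
\begin{equation}
\max|f_{\rm LS}-f|\le\eta+O(\mu\rho/\sqrt n)=o(\Lambda).
\label{eq:LS}
\end{equation}
By Markov's inequality, $\|(1-P)y\|^2\le\sum_\nu f^\perp(\sigma^{(\nu)})^2=o(n\Lambda)$.

For the dense units, $\E\,u(\sigma)\cdot u(\sigma')=\delta_{\sigma\sigma'}$. Hoeffding's inequality and a union bound over $4^N$ pairs give
\begin{equation}
\max_{\sigma,\sigma'}|u(\sigma)\cdot u(\sigma')-\delta_{\sigma\sigma'}|\le\tau:=4\sqrt{N/M}
\label{eq:tau}
\end{equation}
with probability tending to one. We condition on these events. The matrix $K$ is then within $n\tau$ in Frobenius norm of
\[
K_0=1+\kappa P,\qquad K_0^{-1}=1-\gamma P,\qquad\gamma=\frac\kappa{1+\kappa}.
\]
In particular $K$ is invertible, and $G$ almost surely has full rank. For $W<n$, its column space almost surely misses $y$. So the training error vanishes exactly when $W\ge n$.

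For $\sigma\notin\cD$ we have $\mathbf k(\sigma)=\kappa Ee(\sigma)+O(\tau\sqrt n)$ in norm. Since $K_0\gamma Ee=\kappa Ee$, it follows that
\[
\|K^{-1}\mathbf k(\sigma)-\gamma Ee(\sigma)\|=O(n\tau).
\]
We insert this in Lemma~\ref{lem:law} and use $\|\hat y\|=O(N\sqrt n)$ and $\|\mathbf k(\sigma)\|=O(n)$. For $\sigma,\sigma'\notin\cD$,
\begin{align}
f_\theta(\sigma)&=\gamma\,e(\sigma)^TE^T\hat y+s\,\xi(\sigma)+o(1),\label{eq:out}\\
\E\,\xi(\sigma)\xi(\sigma')&=\delta_{\sigma\sigma'}+\gamma\,e(\sigma)\cdot e(\sigma')+O(n^2\tau)\nonumber\\
&=\delta_{\sigma\sigma'}+O(N^{-2}).\label{eq:cov}
\end{align}
Finally, the vector $v=K_0^{-1/2}y$ has
\begin{equation}
\|v\|^2=\frac{\|y\|^2}{1+\kappa}+\gamma\|(1-P)y\|^2=n\Lambda\,[t+o(1)],
\label{eq:v}
\end{equation}
by the law of large numbers.

The next two steps show that, for $W=n$ or $\alpha\ne1$,
\begin{equation}
f_\theta-f=
\begin{cases}
s\,\xi+o(\Lambda)&\text{off }\cD,\\
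o(N)&\text{on }\cD,
\end{cases}
\label{eq:goal}
\end{equation}
and that $s^2=\Lambda[tg(\alpha)+o(1)]$ when $\alpha\ne1$.

\subsection{Overparameterized networks}

For $W\ge n$ we have $\hat y=y$. The first term in Eq.~\eqref{eq:out} is $\gamma f_{\rm LS}=f+o(\Lambda)$, because $N/\kappa=o(\Lambda)$. This proves Eq.~\eqref{eq:goal}.

Also $y^TK^{-1}y=(1+o(1))\|v\|^2$. For $\alpha>1$, Eqs.~\eqref{eq:s} and \eqref{eq:v} give the claimed value of $s^2$. For $W=n$, the bound $\kappa\le n$ shows that $\|v\|^2$ is at least of order $N^2$. Since $\chi_1^2=O(1)$, we get $s^2/N\to\infty$.

\subsection{Underparameterized networks}

Let $0<\alpha<1$. In this step we write $\alpha$ for the exact ratio $W/n$. The columns of $G$ are independent Gaussians of covariance $K$. Replacing $K$ by $K_0$ changes their joint law by a relative entropy $O(Wn^2\tau^2)=o(1)$. We may therefore study $\hat y$ and $s$ with $G=K_0^{1/2}\Gamma$.

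Let $Q$ project onto the orthogonal complement of the columns of $\Gamma$. It is a uniformly random projector of rank $n-W$. Set $\tilde Q=Q-(1-\alpha)$. The residual $r=y-\hat y$ is orthogonal to the columns of $G$, so $r=K_0^{-1/2}z$ with $z=Qz$. The condition $QK_0^{-1/2}\hat y=0$ becomes
\begin{equation}
z=Qx,\qquad x:=v+\gamma Pz,
\label{eq:x}
\end{equation}
and $K_0^{-1/2}\hat y=(1-Q)x$.

The vector $x$ lies in the fixed space $\mathcal T$ spanned by $v$ and the range of $P$. With $\alpha'=1-\gamma(1-\alpha)\ge\alpha$, Eq.~\eqref{eq:x} gives $x=x_0+x'$, where
\[
x_0=(1-P)v+\frac{Pv}{\alpha'},\qquad x'=\frac\gamma{\alpha'}P\tilde Qx .
\]
For fixed vectors $\ell,\ell'$ of norm at most one, concentration on the sphere and polarization show that $\sqrt n\,\ell^T\tilde Q\ell'$ is sub-Gaussian with an absolute constant \cite{vershynin}. We apply this to all pairs taken from an orthonormal basis of $\mathcal T$, the vector $x_0/\|x_0\|$, and the columns $\ell_\nu$ of $K_0^{-1/2}$. By a union bound, all these matrix elements are $O(\delta)$, with $\delta=\sqrt{\ln n/n}$.

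It follows that $\|x'\|=O(D\delta\sqrt{n\Lambda})$. As $\|(1-P)v\|^2=o(n\Lambda)$ and $\alpha'-\alpha\to0$, we get $x=v/\alpha+o(\sqrt{n\Lambda})$. Therefore
\[
\hat y^TK_0^{-1}\hat y=\alpha\|x\|^2-x^T\tilde Qx=n\Lambda\,[t/\alpha+o(1)].
\]
Equation~\eqref{eq:s} now gives $s^2=\Lambda[tg(\alpha)+o(1)]$.

It remains to prove Eq.~\eqref{eq:goal}. By Eq.~\eqref{eq:x},
\[
Pr=\frac{x-v}{\gamma\sqrt{1+\kappa}}
=\frac{1-\alpha}{\alpha'}\frac{Py}{1+\kappa}+\frac{x'}{\gamma\sqrt{1+\kappa}} .
\]
Equations~\eqref{eq:scaling} and \eqref{eq:lev} give $\|e(\sigma)\|\,\|x'\|=o(1)$. Hence $e(\sigma)^TE^Tr=O(N/\kappa)+o(1)$, and Eq.~\eqref{eq:out} proves the first line of Eq.~\eqref{eq:goal}.

On the training set,
\[
r_\nu=(1-\alpha)\,\ell_\nu^T(x_0+x')+\ell_\nu^T\tilde Q(x_0+x').
\]
We bound the four terms separately. First,
\[
\ell_\nu^Tx_0=((1-P)y)_\nu+\frac{(Py)_\nu}{\alpha'(1+\kappa)}=o(\Lambda)
\]
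by Eq.~\eqref{eq:LS}. Second, $x'$ lies in the range of $P$, so $|\ell_\nu^Tx'|\le\|e(\sigma^{(\nu)})\|\,\|x'\|=o(1)$. Third, $\ell_\nu^T\tilde Qx_0=O(\sqrt{\Lambda\ln n})=o(N)$. Fourth, $\ell_\nu^T\tilde Qx'=O(\sqrt D\,\delta\|x'\|)=o(1)$. This proves the second line.

\subsection{Summing over the Hilbert space}

Define $\Xi(s)=\sum_{\sigma\notin\cD}p(\sigma)e^{s\xi(\sigma)}$, and note that $p(\cD)\le ne^{-cN}$. For $s^2\le cN/2$, Eq.~\eqref{eq:cov} gives $\E\,\Xi(s)=e^{s^2/2}(1+o(1))$. Separating equal from distinct configurations gives
\[
\frac{\operatorname{Var}\Xi(s)}{(\E\,\Xi(s))^2}\le2e^{s^2-cN}+O(s^2/N^2)\to0 .
\]
So $\Xi(s)=e^{s^2/2}(1+o(1))$ in this range. For larger $s$, H\"older's inequality gives $\Xi(s)\ge1$. These statements also hold at the random value $s=\|\theta\|$, which is independent of $\xi$.

The overlap is $\sum_\sigma p\,e^{f_\theta-f}$ and the squared norm is $\sum_\sigma p\,e^{2(f_\theta-f)}$. By Eq.~\eqref{eq:goal}, the training set contributes at most $e^{-cN+o(N)}$ to either sum, which is negligible. Thus
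\[
-\ln\cF=\ln\Xi(2s)-2\ln\Xi(s)+o(\Lambda).
\]
The difference $\ln\Xi(2s)-2\ln\Xi(s)$ equals $s^2+o(1)$ for $s^2\le c_0N$. It is nondecreasing in $s$ because $\ln\Xi$ is convex. This proves Proposition~\ref{prop}.

For $\Lambda=1$ and $\alpha\ne1$, we also have $\mathcal N^2=\Xi(2s)+o(1)$. The left side of Eq.~\eqref{eq:test} is $[\Xi(2s)-2\Xi(s)+1]/2+o(1)$. This gives the remaining limits.

\section{Locality of the ground state}
\label{app:local}

Let $\partial_if$ be half the difference between the values of $f$ at $\sigma_i=+1$ and $\sigma_i=-1$. Let $\epsilon(R)$ be the largest change in $\partial_if$ caused by altering spins at sup-distance greater than $R$ from $i$.

\begin{lemma}\label{lem:local}
The ground state of Eq.~\eqref{eq:H} satisfies Eq.~\eqref{eq:flip} for every $h>0$. Uniformly in $L>2R+1$, we have $\epsilon(R)\to0$ as $R\to\infty$ if $h\ge h_c$, and $\epsilon(R)\le C'e^{-c'R}$ if $h>h_c$.
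\end{lemma}

Locality of such measurement distributions was studied in Ref.~\cite{deroeck}, and related decoupling estimates for $h>h_c$ appear in Ref.~\cite{aw}. Our proof uses the FKG, Griffiths and GHS inequalities and three further published results.

(a) Consider a finite Ising ferromagnet with an arbitrary field $\mathsf g$ and a field $\mathsf b\ge0$. For every site $o$ \cite{dss},
\[
\langle\sigma_o\rangle_{\mathsf g+\mathsf b}-\langle\sigma_o\rangle_{\mathsf g-\mathsf b}
\le\langle\sigma_o\rangle_{\mathsf b}-\langle\sigma_o\rangle_{-\mathsf b}.
\]

(b) For $h>h_c$, the two-point function of the space-time Ising model associated with Eq.~\eqref{eq:H} decays exponentially in space and time \cite{bg}.

(c) Its spontaneous magnetization vanishes at $h=h_c$. This is proved in Ref.~\cite{bg} for $d=1$ and in Ref.~\cite{bjornberg} for $d\ge2$.

The correlation inequalities hold for each discretization of imaginary time and pass to the continuum limit.

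\begin{proof}
Let $\mathcal Z_\beta(\sigma)=\sum_{\sigma'}\langle\sigma|e^{-\beta\hat H}|\sigma'\rangle$. Up to a constant, this is the average of $\exp\int_0^\beta\sum_{\langle jl\rangle}\sigma_j(t)\sigma_l(t)\,dt$ over paths that start at $\sigma$, with each spin flipping at rate $h$. Let $\E_\sigma$ denote expectation in the resulting ferromagnetic path measure. Ratios of $\mathcal Z_\beta$ converge to ratios of $\Omega$ as $\beta\to\infty$.

Fix the trajectories of the other spins and the value $\sigma_i(1)$. Let $z(\pm)$ be the total weight of the trajectories of spin $i$ on $[0,1]$ that start at $\pm1$. The Markov property gives
\[
\frac{\mathcal Z_\beta(\sigma^{\oplus i})}{\mathcal Z_\beta(\sigma)}=\E_\sigma Y,\qquad
Y=\frac{z(-\sigma_i)}{z(\sigma_i)} .
\]
Both $z(\pm)$ lie between $e^{-2d}(1-e^{-2h})/2$ and $e^{2d}$. This proves Eq.~\eqref{eq:flip}. Moreover, for two paths with the same initial spin $\sigma_i$, the difference in $Y$ is at most a constant times
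\begin{equation}
|\sigma_i(1)-\sigma_i'(1)|+\sum_{j\sim i}\int_0^1|\sigma_j(t)-\sigma_j'(t)|\,dt .
\label{eq:lip}
\end{equation}

Let $B$ be the box of radius $R\ge2$ around $i$. Define $\E_\pm$ by keeping the initial condition in $B$ and freezing all spins outside $B$ to $\pm1$ at all times. By FKG, the law of the paths in $B$ under $\E_\sigma$ lies stochastically between these two measures. A monotone coupling and Eq.~\eqref{eq:lip} give
\[
|\E_\sigma Y-\E_+Y|\le C\sup_o\,(\E_+\sigma_o-\E_-\sigma_o),
\]
where $o=(j,t)$ has $0<t\le1$ and $j$ equal or adjacent to $i$.

Now apply (a), with $\mathsf g$ the field due to the initial condition and $\mathsf b$ the field due to the frozen spins. The last difference is at most twice the magnetization with plus side boundary and free ends in time. By Griffiths' inequalities, that magnetization is at most $m_{R-1}$. Here $m_R$ is the magnetization on the axis of an infinitely long cylinder of radius $R$ with plus boundary.

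The number $\E_+Y$ depends only on the initial spins in $B$, and $Y$ is bounded away from zero. Hence $\epsilon(R)\le Cm_{R-1}$.

As $R\to\infty$, $m_R$ decreases to the spontaneous magnetization, which is zero for $h\ge h_c$ by (b) and (c). By GHS, $m_R$ is at most its linear response to the boundary field,
\[
m_R\le d\sum_{j\in\partial B}\int dt\,\langle\sigma_{(i,0)}\sigma_{(j,t)}\rangle_{\rm free}.
\]
For $h>h_c$, this is exponentially small by Griffiths' inequalities and (b).
\end{proof}

\section{Projection onto the local probes}
\label{app:proj}

\subsection{Uniform data}

Group the monomials of $f$ by their last site. With expectations in the uniform measure,
\begin{align*}
f&=\langle f\rangle+\sum_i\sigma_i\,\E[\partial_if\mid\sigma_1,\dots,\sigma_{i-1}],\\
\Pi f&=\langle f\rangle+\sum_i\sigma_i\,\E[\partial_if\mid\sigma_j,\ j\in J_i].
\end{align*}
Corresponding terms differ by at most $\epsilon(R)$, and the differences are mutually orthogonal. Therefore
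\begin{equation}
\eta\le N\epsilon(R),\qquad\rho^2\le N\epsilon(R)^2 .
\label{eq:eta}
\end{equation}
Also $\mu=D\le1+N\,2^{(2R+1)^d}$.

For $h>h_c$, choose $C$ so that $R=\lceil C\ln N\rceil$ gives $\epsilon(R)\le N^{-3}$. Appendix~\ref{app:general} with $\Lambda=1$ then proves Theorem~\ref{thm:para} for uniform data.

In Theorem~\ref{thm:crit}, $\mu\le2N^{8/7}$, so $n=N^{13}$ satisfies Eq.~\eqref{eq:scaling} for large $N$. Since $R\to\infty$, Lemma~\ref{lem:local} and Eq.~\eqref{eq:eta} give $\eta+\rho^2=o(N)$. Proposition~\ref{prop} with $\Lambda=N$ proves the theorem.

\subsection{Born data on the chain}

In our numbering, neighbors on the ring differ in position by at most two. So $J_i$ contains all earlier sites within distance $R$. The space $V$ is spanned by the functions of the windows $C_i=\{i-2R,\dots,i\}$.

Let $f_0\in V$ be the uniform projection of $f$. We have shown that $\max|f-f_0|\le N^{-2}$. The distribution $p_0\propto e^{2f_0}$ is a Markov chain of order $2R$, and $p/p_0=1+\vartheta$ with $\max|\vartheta|=O(N^{-2})$.

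With $S_i=C_i\cap C_{i-1}$ and conditional expectations taken under $p_0$, define
\[
\Pi_0=\sum_{i=2R+1}^N\E_0[\,\cdot\mid C_i]-\sum_{i=2R+2}^N\E_0[\,\cdot\mid S_i].
\]
This is the clique--separator formula of decomposable graphical models \cite{lauritzen}. If $v$ depends only on $C_l$, the Markov property gives $\E_0[v|C_i]=\E_0[v|S_i]$ for $i>l$, and $\E_0[v|C_i]=\E_0[v|S_{i+1}]$ for $i<l$. Hence $\Pi_0v=v$.

The operator $\Pi_0$ is also self-adjoint and has range in $V$. It is therefore the orthogonal projection onto $V$ in $L^2(p_0)$. Its norm on bounded functions is at most $2N$.

Put $\Delta=f-f_0$ and $v=\Pi\Delta$, with $\Pi$ the projection in $L^2(p)$. Orthogonality reads $\Pi_0[(1+\vartheta)(\Delta-v)]=0$, that is,
\[
v=\Pi_0\Delta+\Pi_0[\vartheta(\Delta-v)].
\]
Taking maxima gives $\max|v|\le O(1/N)\,(1+\max|v|)$. Since $f^\perp=\Delta-v$, we obtain $\rho\le\eta=O(1/N)$.

Finally, every pattern on a window has Born probability at least $p_*^{2R+1}$. For any $v\in V$, the identity $v=\Pi_0v$ and the Cauchy--Schwarz inequality give
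\[
\max v^2\le CN^2p_*^{-(2R+1)}\langle v^2\rangle_p .
\]
So $\mu$ is polynomial in $N$, and Appendix~\ref{app:general} completes the proof of Theorem~\ref{thm:para}.

\section{General weak interactions}
\label{app:weak}

We use the Kirkwood--Thomas equation \cite{kt} as a contraction, following Datta and Kennedy \cite{dk}. For $F=\sum_AF_A\sigma_A$, the norm $\|F\|_b=\sum_A|F_A|b^{|A|}$ is submultiplicative. Restrict to functions that are invariant under the symmetry group and have $F_\emptyset=0$. Set
\[
U_i=F(\sigma)-F(\sigma^{\oplus i})=2\sum_{A\ni i}F_A\sigma_A .
\]
By transitivity, for every $i$,
\[
\|U_i\|_b=\frac2N\sum_A|A|\,|F_A|\,b^{|A|}=:\|F\|_* .
\]
The function $e^F$ is an eigenvector of Eq.~\eqref{eq:Hgen} exactly when, for all $A\neq\emptyset$,
\[
2|A|F_A=\frac{\mathcal J_A}h+\Big[\sum_i(e^{-U_i}-1+U_i)\Big]_A .
\]
Choose $r_0<\ln2$ with $j_0\le2r_0+1-e^{r_0}$. The equation defines a map on invariant functions that sends the ball $\|F\|_*\le r_0$ into the ball of radius $j_0+e^{r_0}-1-r_0\le r_0$. Its Lipschitz constant there is at most $e^{r_0}-1<1$.

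The fixed point gives a positive eigenvector, which is the ground state by the Perron--Frobenius theorem. So $f$ differs from it by a constant. Equation~\eqref{eq:flip} holds with $\lambda=\ln2$, and
\[
\rho\le\eta\le\sum_{|A|>k}|f_A|\le Nb^{-k}\le1/N .
\]
As $\mu=D\le(N+1)^k$, Appendix~\ref{app:general} with $\Lambda=1$ proves Theorem~\ref{thm:free}.

\section{Training on the largest amplitudes}
\label{app:top}

We apply Lemma~\ref{lem:law} with $\phi=u$ and shifted labels $y_\nu=N^2+f(\sigma^{(\nu)})=N^2(1+o(1))$. Equation~\eqref{eq:tau} holds with $\tau=4n^{-5/2}N^{-2}$. Hence $K=1+o(1)$ in operator norm.

Off the training set, $|\mathbf k(\sigma)^TK^{-1}y|=O(\tau nN^2)=O(1)$, and $\xi$ has covariance $\delta_{\sigma\sigma'}+o(1)$. Equation~\eqref{eq:s} gives $s^2/N^3\to1/\zeta$, which is read as $\infty$ for $\zeta=0$.

The number of unseen configurations is a fraction of $2^N$ that is bounded away from zero. Therefore
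\[
\max_{\sigma\notin\cD}\xi(\sigma)=\sqrt{2N\ln2}\,(1+o(1)).
\]
The upper bound is a union bound. The lower bound follows from the Sudakov--Fernique inequality and Gaussian concentration \cite{vershynin}. Consequently,
\[
N^{-2}\max_{\sigma\notin\cD}f_\theta(\sigma)\to\sqrt{2\ln2/\zeta}-1 .
\]

If $\zeta>2\ln2$, the total weight of unseen configurations tends to zero. Since $\psi_\theta=\Omega$ on $\cD$, we get $\cF\to1-\varepsilon$. If $\zeta<2\ln2$, their weight diverges. The normalized state then has vanishing weight on $\cD$, and Cauchy--Schwarz gives $\cF\le\varepsilon+o(1)$. This proves Theorem~\ref{thm:top}.

In the critical chain, $\langle\hat\sigma^z_i\hat\sigma^z_{i+1}\rangle\to2/\pi$ \cite{pfeuty}, so the density of domain walls tends to $(1-2/\pi)/2<0.185$. Their number is quadratic in free fermions and has variance $O(N)$ by Wick's theorem. Configurations with at most $0.185N$ walls thus have Born weight tending to one. The binary entropy of $0.185$ is below $0.692$ bits, so there are fewer than $2^{0.7N}$ of them for large $N$.

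\section{The Hellinger-type loss}
\label{app:loss}

Let $W\ge n$, let $\theta_*=G^+y$, and write $\hat y=G\theta$. The square of the loss in Ref.~\cite{moss} is $\frac12\sum_\nu(e^{\hat y_\nu}-e^{y_\nu})^2$. Along its gradient flow,
\[
\frac d{dt}\frac{\|\theta-\theta_*\|^2}2
=-\sum_\nu e^{\hat y_\nu}(\hat y_\nu-y_\nu)(e^{\hat y_\nu}-e^{y_\nu}).
\]
The right side is negative unless $G\theta=y$. A trajectory that starts at zero is therefore bounded, and it stays in the row space of $G$. The only solution of $G\theta=y$ in that space is $\theta_*$, so the trajectory converges to $\theta_*$.

\end{document}
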